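# Potential-Independent Order of the *d* Bands in Cubic Iron Silicides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an analytic study of the zone-center levels $\Gamma_{12}$ and $\Gamma_{25'}$ in FeSi (CsCl structure) and FeSi$_2$ (CaF$_2$ structure). Band calculations find them in opposite order in the two compounds. We prove that this reversal holds for every attractive muffin-tin potential with Fe and Si radii up to 0.46 and 0.37 of the Si–Si distance, provided that the upper level is not below the interstitial potential. The lowest $\Gamma_{12}$ level then lies below the lowest $\Gamma_{25'}$ level in the CsCl structure, and above it in the fluorite structure. The depths and radial shapes of both atomic potentials are arbitrary, and no angular momentum is neglected. In the presence of a Si $p$ core, an explicit condition on logarithmic derivatives extends the fluorite result to the valence level. Within this class, the reversal requires neither an ionic crystal field nor a Si $p$ level.

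## I. Introduction

Epitaxy on Si(111) stabilizes two cubic iron silicides, CsCl-type FeSi and fluorite FeSi$_2$. In both, Fe is surrounded by a cube of Si atoms. Nevertheless, the full-potential (FLAPW) calculation of Mäder, von Känel, and Baldereschi [1] gives $E(\Gamma_{25'})-E(\Gamma_{12})=+3.24$ eV in FeSi and $-2.55$ eV in FeSi$_2$. These authors ascribed the first sign to an ionic crystal field and to Fe–Fe interaction. They ascribed the second to Si $p$/Fe $d$ bonding, in analogy with II–VI semiconductors [2], and argued that without it the order would be the same in both compounds.

Other first-principles studies of the iron silicides [3,4] also concern particular potentials. So does the Wannier-function analysis of Scaramucci *et al.* [5], who showed for an oxide that the splitting at $\Gamma$ can differ substantially from the on-site one. The closest general result is Andersen's canonical band theory [6], in which the unhybridized $d$ bands depend on the lattice alone. It gives opposite orders for simple cubic (sc) and face-centered cubic (fcc) lattices. That statement, however, is restricted to one angular momentum on one sublattice and to zero interstitial kinetic energy. Exact level orderings are known for one-dimensional fermions [7] and for central fields [8], but we know of none for the present pair of levels.

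In this work we remove the three restrictions. We take the Si–Si distance as the unit of length and consider $H=-\nabla^2+V$. The potential $V$ equals $v_1(r)$ in the Fe spheres, $v_2(r)$ in the Si spheres, and zero elsewhere. The radii are

$$r_1=0.46,\qquad r_2=0.37 .$$

We assume only that $v_a\le0$ and that $rv_a$ is bounded. Smaller spheres are thereby included, in particular those of Ref. [1]: $(0.447,0.360)$ in FeSi and $(0.458,0.368)$ in FeSi$_2$. With $E(\Gamma)$ the lowest level of symmetry $\Gamma$, we prove:

(*i*) **In the CsCl structure, $E(\Gamma_{25'})\ge0$ implies $E(\Gamma_{12})<E(\Gamma_{25'})$.**

(*ii*) **In the CaF$_2$ structure, $E(\Gamma_{12})\ge0$ implies $E(\Gamma_{25'})<E(\Gamma_{12})$.**

In an all-electron description of the two silicides, the only core level of either symmetry is the Si $2p$ level $\Gamma_{25'}$ of FeSi$_2$. It is dealt with by a third statement, in which $g_l$ is the free logarithmic derivative minus the actual one [Eq. (1)].

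(*iii*) **In the CaF$_2$ structure, at the energy $E(\Gamma_{12})\ge0$, let the Si $p$ radial function have $\nu$ nodes inside the sphere and none on it, and let $g_1\ge\frac34g_2$ on Si. Then at least $\nu+1$ levels $\Gamma_{25'}$ lie below $E(\Gamma_{12})$.**

Section II reduces these statements to an inequality that does not contain the potential. Section III establishes it at zero energy. Section IV extends it to positive energies and discusses the two silicides, and Sec. V contains the conclusions.

## II. Elimination of the Atomic Potentials

In both structures Si occupies $\mathbb Z^3+(\frac12,\frac12,\frac12)$. Fe occupies $\mathbb Z^3$ in FeSi, and the points of $\mathbb Z^3$ with even coordinate sum in FeSi$_2$. A primitive cell contains $n_1=1$ Fe atom and $n_2=1$ or $2$ Si atoms. We use real periodic functions transforming like $x^2-y^2$ ($\Gamma_{12}$) or $xy$ ($\Gamma_{25'}$).

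We call $A$ the symmetry claimed to be lower and $B$ the other one. Their angular momenta and lowest free-electron levels $E^0$ are listed in Table I.

**Table I.** The two symmetries in each structure.

| Structure | Symmetry | $l$ on Fe | $l$ on Si | $E^0$ |
|---|---|---|---|---|
| CsCl | $A=\Gamma_{12}$ | 2, 4, 6, … | 2, 4, 6, … | $4\pi^2$ |
| CsCl | $B=\Gamma_{25'}$ | 2, 4, 6, … | 2, 4, 6, … | $8\pi^2$ |
| CaF$_2$ | $A=\Gamma_{25'}$ | 2, 4, 6, … | 1, 2, 3, … | $3\pi^2$ |
| CaF$_2$ | $B=\Gamma_{12}$ | 2, 4, 6, … | 2, 4, 5, 6, … | $4\pi^2$, next $8\pi^2$ |

The lowest normalized free state of symmetry $A$ is

$$\phi=\cos2\pi x-\cos2\pi y\quad(\text{CsCl}),\qquad \phi=2\sin\pi x\sin\pi y\cos\pi z\quad(\text{CaF}_2).$$

On sphere $a$, the lowest $l$ allowed in $A$ contains a single harmonic $Y_a$. We normalize it and give it a positive overlap with $\phi$.

From now on let $E=E(B)\ge0$. As in the Korringa–Kohn–Rostoker–Ziman method [9], each atom can be replaced by an $l$-dependent surface potential. Let $u_l$ and $w_l$ be the regular radial solutions with and without $v_a$, both equal to 1 at $r_a$. The radial Wronskian identity gives the surface strength as

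$$g_l\equiv r_a\,[w_l'(r_a)-u_l'(r_a)]=\frac1{r_a}\int_0^{r_a}|v_a|\,u_lw_l\,r^2dr .\tag{1}$$

Since $V\le0$, we have $E\le8\pi^2$ and $\sqrt E\,r_a<4.1$. This is below the first zero of the spherical Bessel function $j_1$, so $w_l>0$ for $l\ge1$.

The actual $l=2$ solution has no zero in $(0,r_a]$ either. Cutting it off at a zero would give a trial function of symmetry $B$ with exactly the minimal energy $E$. That function would be an eigenfunction, which its kink excludes.

By Sturm comparison, the solutions with higher $l$ are also positive, and $u_{l+1}/u_l$ and $w_{l+1}/w_l$ increase with $r$. Hence $u_{l+1}\le u_l$ and $w_{l+1}\le w_l$, and on each sphere

$$\gamma_a\equiv g_2\ge g_3\ge g_4\ge\dots\ge0 .\tag{2}$$

In fluorite, a zero of the Si $p$ solution in $(0,r_2]$ gives $E(A)<E$ by the same cutoff argument. If there is no zero, Eq. (2) extends to $g_1\ge g_2$. Thus (*ii*) follows from (*iii*). We may therefore assume that the strengths $\gamma_a^*$ in the channels $Y_a$ satisfy

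$$\gamma_1^*=\gamma_1,\qquad\gamma_2^*\ge\kappa\gamma_2,\qquad \kappa=1\ (\text{CsCl}),\quad\kappa=\tfrac34\ (\text{CaF}_2).$$

Let $T\psi$ be the pair of angular functions $\sqrt{n_ar_a}\,\psi|_{\text{sphere }a}$. The two Si spheres of fluorite are related by inversion, so one of them suffices. Within each symmetry, and below its lowest free level, define the positive operator

$$S(E)=T(-\nabla^2-E)^{-1}T^\dagger .$$

For a pair $f=(f_1,f_2)$ of symmetry $B$ with norms $X_a=\|f_a\|$, define a pair of symmetry $A$ by $f^*=(X_1Y_1,\sqrt\kappa X_2Y_2)$. We shall prove in Secs. III and IV that

$$\langle f^*,S_A(E)f^*\rangle>\langle f,S_B(E)f\rangle\qquad(f\ne0,\ \ 0\le E<E_A^0).\tag{3}$$

Let us first show that Eq. (3) implies our statements. Take any function $\chi$ of symmetry $A$, and let $t_a$ be the component of $T\chi$ along $Y_a$. Inside the spheres, replace its $Y_a$ component by the actual radial solution with the same boundary value, and call the result $\chi'$. Since $w_l$ minimizes the free radial energy at given boundary value, and $v_a\le0$ in the other channels,

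$$\langle\chi',(H-E)\chi'\rangle\le\langle\chi,(-\nabla^2-E)\chi\rangle-\sum_a\gamma_a^*t_a^2 .\tag{4}$$

We need a $\chi$ that makes the right side negative. If $E\ge E_A^0$, the choice $\chi=\phi$ does so. Indeed, both $t_a$ are then nonzero, and either some $\gamma_a>0$, or $V=0$ and $E=E_B^0>E_A^0$.

If $E<E_A^0$, let $\psi$ be the eigenfunction of symmetry $B$. Continue it into the spheres by the free solution with the same boundary values. The resulting function $\tilde\psi\neq0$ satisfies $(-\nabla^2-E)\tilde\psi=T^\dagger f$ with $f=gT\psi$. Therefore $f\ne0$ and $T\psi=S_Bf$. Equation (2) gives

$$\langle f,S_Bf\rangle=\langle gT\psi,T\psi\rangle\ge\sum_aX_a^2/\gamma_a ,$$

where terms with $\gamma_a=0$, and hence $X_a=0$, are omitted.

Now choose $\chi=(-\nabla^2-E)^{-1}T^\dagger f^*$. The first term on the right of Eq. (4) is $s=\langle f^*,S_Af^*\rangle=X_1t_1+\sqrt\kappa X_2t_2>0$. By the Schwarz inequality and Eq. (3),

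$$s^2\le\Big(\sum_aX_a^2/\gamma_a\Big)\sum_a\gamma_a^*t_a^2<s\sum_a\gamma_a^*t_a^2 .$$

The right side of Eq. (4) is again negative, so $E(A)<E$.

Finally, $\nu$ nodes of the Si $p$ solution imply $\nu$ radial $p$ states below $E$ that vanish on the sphere. Integration by parts shows that $H-E$ has no matrix element between these states and $\chi'$. Thus $H-E$ is negative on a space of dimension $\nu+1$, which gives (*iii*).

## III. The Fe–Fe and Fe–Si Interactions

At $E=0$, $S$ describes surface charges interacting through $1/(4\pi r)$. A normalized harmonic on one sphere has the self-term $1/(2l+1)$. Define

$$p_l=\frac{r_1^{l+1/2}}{\sqrt{2l+1}},\qquad q_l=\frac{r_2^{l+1/2}}{\sqrt{2l+1}} .$$

The block $C_{ll'}(\mathbf R)$ coupling an Fe and a Si sphere is diagonal in the quantum number $m$ about their common axis. With $L=l+l'$, the two-center expansion [10] gives its elements as

$$\pm\frac{L!}{\sqrt{(l+m)!\,(l-m)!\,(l'+m)!\,(l'-m)!}}\;\frac{p_lq_{l'}}{R^{L+1}} .\tag{5}$$

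For like atoms, $pq$ is replaced by $pp$ or $qq$. The norm of the block is $\binom Ll p_lq_{l'}/R^{L+1}$. By Vandermonde's identity, its Hilbert–Schmidt norm is $\binom{2L}{2l}^{1/2}p_lq_{l'}/R^{L+1}$.

We need the lattice sums $U_L=\sum P_L(\cos\theta)/R^{L+1}$, with $\theta$ measured from a cube axis, and $Z_k=\sum R^{-k}$. They are tabulated in Refs. [11,12] and collected in Table II.

**Table II.** Lattice sums in our units, origin excluded. The last row is the body-centered sum minus the sc sum. The $Z_k$ are rounded up.

| Sites | $U_4$ | $U_6$ | $U_8$ | $Z_8$ | $Z_9$ | $Z_{11}$ |
|---|---|---|---|---|---|---|
| sc (Si–Si; Fe–Fe in FeSi) | 3.1082 | 0.5733 | 3.2593 | | 6.63 | 6.30 |
| fcc (Fe–Fe in FeSi$_2$) | −0.2352 | −0.2081 | 0.1586 | | 0.553 | 0.27 |
| Si seen from Fe | −6.2147 | 4.8732 | 4.3891 | 25.8 | | 39.1 |

In fluorite, each Si sphere carries $f_2/\sqrt2$ or its inversion image. Components of even $l$ are then equal on all Si sites, while those of odd $l$ alternate in sign. Every Fe–Si term therefore acquires a factor $1/\sqrt2$.

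The entries of $C_{ll'}(\mathbf R)$ are spherical harmonics of degree $L$ in the direction of $\mathbf R$. In particular, the $dd$ block is traceless, and its $3z^2-r^2$ element is $6p_2q_2P_4(\cos\theta)/R^5$. Its cubic lattice sum is consequently

$$+6p_2q_2U_4\quad(\Gamma_{12}),\qquad-4p_2q_2U_4\quad(\Gamma_{25'}).\tag{6}$$

We consider first the symmetry $A$, and abbreviate $m_1X_1^2+2m_{12}X_1X_2+m_2X_2^2$ by $[m_1,m_{12},m_2]$. In the CsCl structure all three coefficients follow from Eq. (6) and the self-terms. The cross term is positive, because $Y_1$ and $Y_2$ have opposite signs and the relevant $U_4$ is negative.

In fluorite, $m_1=\frac15-4p_2^2U_4^{\rm fcc}$ and $m_2=\kappa/3$. The other Si dipoles do not contribute to $m_2$. Their field is a second derivative of a rock-salt Madelung potential, which is harmonic and has cubic symmetry about the site, so this derivative vanishes. Differentiating the potential of the Fe quadrupole gives

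$$m_{12}=5\sqrt{3\kappa/2}\;p_2q_1J,\qquad J=\sum_{\rm Si}\frac{xyz}{R^7}\sin\pi x\sin\pi y\sin\pi z .$$

To bound $J$ we use Jacobi's identity $\sum_{x\in\mathbb Z+1/2}x\sin(\pi x)e^{-\pi tx^2}=\eta(it)^3$. Here $\eta$ is Dedekind's function, which obeys $\eta(i/t)=\sqrt t\,\eta(it)$. It follows that

$$J=\frac{\pi^{7/2}}{\Gamma(7/2)}\int_1^\infty(1+t^{5/2})\,\eta(it)^9\,dt .$$

The product formula for $\eta$ gives $\eta(it)^9>0.983\,e^{-3\pi t/4}$ for $t\ge1$. Bounding $t^{5/2}$ from below by its fourth-order Taylor polynomial at $t=1$, we find $J>16.53\times0.983\times0.154>2.5$. Altogether, $\langle f^*,S_A(0)f^*\rangle\ge W$, where

$$W=[0.276,\,0.089,\,0.225]\ \ (\text{CsCl}),\qquad W=[0.2038,\,0.110,\,0.250]\ \ (\text{CaF}_2).\tag{7}$$

We turn to the symmetry $B$, where all angular momenta must be controlled. For the rest of this section, $x$ and $x'$ denote the norms of the $l=2$ and $l\ge4$ parts of $f_1$, and $y$ and $y'$ those of $f_2$. Then

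$$\begin{aligned}\langle f,S_B(0)f\rangle\le{}&a_1x^2+2b_1xx'+c_1x'^2+a_2y^2+2b_2yy'+c_2y'^2\\&+2(a_{12}xy+b_{12}xy'+b_{21}x'y+c_{12}x'y'),\end{aligned}\tag{8}$$

where each coefficient bounds the norm of the corresponding block. Equation (6) and the self-terms give

$$(a_1,a_{12},a_2)=(0.149,\,0.060,\,0.183)\ \ (\text{CsCl}),\qquad(0.1942,\,0.064,\,0.226)\ \ (\text{CaF}_2).$$

The coefficients $b$ couple a $d$ charge to higher $l$. For $L=6$ and $8$ there is only one cubic invariant. The lattice sum of $C_{2l}$ is therefore $U_L/k_L$ times its sum over the six unit axis vectors, where $k_L=2+4P_L(0)$.

By the addition theorem, the Hilbert–Schmidt product of the blocks for two directions is proportional to $P_L$ of the cosine of their angle. The axis sum thus has $6k_L$ times the squared Hilbert–Schmidt norm of one block. A singular value belonging to $B$ occurs at least $\mu$ times, with $\mu=3$ for $\Gamma_{25'}$ and $\mu=2$ for $\Gamma_{12}$. Using $k_6=3/4$ and $k_8=99/32$, we obtain the bounds

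$$\sqrt{3960/\mu}\;|U_6|\,p_2q_4\quad(l=4),\qquad\sqrt{3530/\mu}\;|U_8|\,p_2q_6\quad(l=6).$$

For the remaining $l$, the triangle inequality gives $\binom{l+2}2Z_{l+3}\,p_2q_l$. When $l$ increases by 2, this expression is multiplied by at most $\frac{66}{45}\cdot\frac43r_1^2$ for even $l\ge8$, and by at most $\frac{36}{21}\cdot\frac43r_2^2$ for odd $l\ge5$ on Si. Both factors are below 0.415. Different $l$ add in quadrature, so the two tails are bounded by

$$1.1\times45\,Z_{11}\,p_2q_8,\qquad1.1\times21\,Z_8\,p_2q_5 .$$

The same formulas hold for the other pairs of atoms with the appropriate $p$ and $q$. Odd $l$ arises only for Fe $d$ charges acting on Si in fluorite. In all other cases the $d$ charges are arranged with inversion symmetry about the receiving sphere. Table III lists the results.

**Table III.** Upper bounds on the coupling of $d$ charges to higher $l$, including the factor $1/\sqrt2$ where it applies.

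| Structure | Coupling | $l=4$ | $l=6$ | even $l\ge8$ | odd $l$ | Total |
|---|---|---|---|---|---|---|
| CsCl | Fe $d$ → Fe | 0.0136 | 0.0128 | 0.0067 | | $b_1=0.020$ |
| | Si $d$ → Si | 0.0030 | 0.0019 | 0.0007 | | $b_2=0.004$ |
| | Fe $d$ → Si | 0.0432 | 0.0042 | 0.0065 | | $b_{12}=0.044$ |
| | Si $d$ → Fe | 0.0668 | 0.0100 | 0.0238 | | $b_{21}=0.072$ |
| CaF$_2$ | Fe $d$ → Fe | 0.0061 | 0.0008 | 0.0003 | | $b_1=0.007$ |
| | Si $d$ → Si | 0.0037 | 0.0023 | 0.0007 | | $b_2=0.005$ |
| | Fe $d$ → Si | 0.0375 | 0.0037 | 0.0046 | 0.0345 | $b_{12}=0.052$ |
| | Si $d$ → Fe | 0.0579 | 0.0087 | 0.0169 | | $b_{21}=0.061$ |

For the coefficients $c$ we use $\binom{l+l'}l^2\le\binom{2l}l\binom{2l'}{l'}$. The coupling between the $l\ge4$ parts of two like spheres at distance $R\ge1$ then has norm at most $h_a/R^9$, where

$$h_1=\sum_{l=4,6,\dots}\binom{2l}lp_l^2<0.0133,\qquad h_2=\sum_{l\ge4}\binom{2l}lq_l^2<0.00174 .$$

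Both sums follow from $\sum_{l\ge0}\binom{2l}lr^{2l+1}/(2l+1)=\frac12\arcsin2r$, whose even-$l$ part is $\frac14(\arcsin2r+\operatorname{arsinh}2r)$. The bound $\frac19+Z_9h_a$ allows us to take $c_2=0.123$ in both structures and $c_1=0.119$ in fluorite.

For Fe in the CsCl structure we use the variational formula

$$\langle f,S(0)f\rangle=\max_\psi\Big\{2\langle f,T\psi\rangle-\int|\nabla\psi|^2\Big\}.$$

A periodic function of symmetry $xy$ vanishes on the four side faces of the unit cube centered on Fe. Extended by zero across these faces, it is a trial function for a single chain of Fe spheres along the $z$ axis. The chain therefore gives an upper bound, and $\frac19+2\zeta(9)h_1<0.138\equiv c_1$.

Since $S$ is positive, its remaining block is bounded by $\sqrt{c_1c_2}$. We take $c_{12}=0.131$ in the CsCl structure and $0.121$ in fluorite.

It remains to express Eq. (8) through $X_1^2=x^2+x'^2$ and $X_2^2=y^2+y'^2$. From the Fe–Si coefficients we split off the matrices

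$$\begin{pmatrix}0.060&0.029\\0.029&0.060\end{pmatrix}\ (\text{CsCl}),\qquad\begin{pmatrix}0.064&0.052\\0.052&0.050\end{pmatrix}\ (\text{CaF}_2).$$

Their norms are at most 0.089 and 0.110, respectively. The leftover cross terms are bounded in Table IV.

**Table IV.** Bounds on the leftover cross terms of Eq. (8). All coefficients are in units of $10^{-3}$.

| CsCl | CaF$_2$ |
|---|---|
| $40xx'\le40x^2+10x'^2$ | $14xx'\le1.8x^2+28x'^2$ |
| $8yy'\le4y^2+4y'^2$ | $10yy'\le5y^2+5y'^2$ |
| $86x'y\le58x'^2+32y^2$ | $18x'y\le5x'^2+17y^2$ |
| $142x'y'\le64x'^2+80y'^2$ | $142x'y'\le43x'^2+118y'^2$ |
| $30xy'\le45x^2+5y'^2$ | |

Collecting terms, we obtain $\langle f,S_B(0)f\rangle\le M$, where

$$M=[0.270,\,0.089,\,0.219]\ \ (\text{CsCl}),\qquad M=[0.196,\,0.110,\,0.248]\ \ (\text{CaF}_2).\tag{9}$$

Comparison with Eq. (7) proves Eq. (3) at $E=0$.

## IV. Electronic Structure

Write $E=\pi^2\epsilon$. In terms of the normalized free states $\phi_j$ of a given symmetry, with energies $\pi^2\epsilon_j$,

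$$\langle f,S(E)f\rangle=\sum_j\frac{\langle f,T\phi_j\rangle^2}{\pi^2\epsilon_j}\Big(1+\frac\epsilon{\epsilon_j-\epsilon}\Big).\tag{10}$$

For $A$ we obtain a lower bound by keeping the energy dependence of the first term only. At $E=0$ that term equals $(\beta_1X_1+\sqrt\kappa\,\beta_2X_2)^2$, where the $\beta_a>0$ follow from the partial-wave expansion of $\phi$.

In the CsCl structure, $\beta_a^2=15r_aj_2^2(2\pi r_a)/\pi$. The first term is thus at least $P=[0.188,\,0.138,\,0.102]$. All free levels of $B$ have $\epsilon_j\ge8$. The difference between the two sides of Eq. (3) is therefore at least

$$W-M+\frac\epsilon{4-\epsilon}P-\frac\epsilon{8-\epsilon}M,\qquad0\le\epsilon<4 .\tag{11}$$

Since $\epsilon/(4-\epsilon)\ge2\epsilon/(8-\epsilon)$, the coefficient of $X_1^2$ is positive and that of $X_1X_2$ is nonnegative. The coefficient of $X_2^2$ is

$$\frac{0.192-0.132\epsilon+0.123\epsilon^2}{(4-\epsilon)(8-\epsilon)} .$$

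It is positive, because the numerator has negative discriminant. As $X_1,X_2\ge0$, this proves Eq. (3), and hence statement (*i*).

In the fluorite structure,

$$\beta_1^2=\frac{80r_1}{9\pi}j_2^2(\sqrt3\pi r_1),\qquad\beta_2^2=\frac{32r_2}{3\pi}j_1^2(\sqrt3\pi r_2),$$

so the first term for $A$ is at least $P=[0.088,\,0.125,\,0.178]$.

Here the lowest free state of $B$, $(\cos2\pi x-\cos2\pi y)/\sqrt2$, must be treated separately. By the Schwarz inequality its term at $E=0$ is at most $(\alpha_1X_1+\alpha_2X_2)^2$. Averaging the square of this state over the spheres gives

$$\alpha_a^2=\frac{n_ar_a}{2\pi}\Big[1+j_0(4\pi r_a)-2j_0(2\sqrt2\pi r_a)\Big].$$

The term is thus at most $Q=[0.097,\,0.100,\,0.103]$. All other free states of $B$ have $\epsilon_j\ge8$, so that $\epsilon/(\epsilon_j-\epsilon)\le\frac12\epsilon/(4-\epsilon)$. The difference between the two sides of Eq. (3) is therefore at least

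$$W-M+\frac\epsilon{3-\epsilon}P-\frac\epsilon{4-\epsilon}\,\frac{M+Q}2,\qquad0\le\epsilon<3 .\tag{12}$$

We have $(M+Q)/2=[0.1465,\,0.105,\,0.1755]$. The coefficient of $X_2^2$ is positive, and that of $X_1X_2$ nonnegative, by inspection. The coefficient of $X_1^2$ is

$$\frac{0.0936-0.1421\epsilon+0.0663\epsilon^2}{(3-\epsilon)(4-\epsilon)},$$

whose numerator again has negative discriminant. This completes the proof of Eq. (3), and of statements (*ii*) and (*iii*).

Let us now compare with the interpretation of Ref. [1]. A muffin-tin potential has no nonspherical crystal field on Fe, so by (*i*) the order in FeSi does not require one. Statement (*ii*) includes the case $v_2=0$. The reversed order in fluorite therefore survives the removal of the Si atoms, and no attractive Si potential can undo it for the lowest levels. These statements concern the sign of the splitting. They do not dispute that $pd$ bonding contributes strongly to its size in FeSi$_2$.

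The energy condition is a mild one. The upper levels lie 13.7 eV (FeSi) and 11.7 eV (FeSi$_2$) above the bottom of the valence band [1], which in such metals is normally within a few eV of the interstitial potential. The condition in (*iii*) is also expected to hold, since Si has a valence $p$ shell but no valence $d$ shell. We have not evaluated either condition for a self-consistent potential.

The order tolerates some warping of the interstitial potential. Add to $V$ any interstitial function with the symmetry of the crystal and with values between $0$ and $\pi^2(\epsilon-\epsilon')$, where $0\le\epsilon'<\epsilon$. This cannot lower $E(B)$. Equation (4) remains valid if $E$ is replaced by $\pi^2\epsilon'$ in its free term. In Eqs. (11) and (12), $\epsilon$ is then replaced by $\epsilon'$ in the factor multiplying $P$ only. The order is thus preserved if

$$\frac{\epsilon'}{4-\epsilon'}\ge\frac{2.15\,\epsilon}{8-\epsilon}\ \ (\text{CsCl}),\qquad\frac{\epsilon'}{3-\epsilon'}\ge\frac53\,\frac{\epsilon}{4-\epsilon}\ \ (\text{CaF}_2).$$

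At $\epsilon=2$, about 10 eV, this allows a warping of 1.6 eV in FeSi and 0.6 eV in FeSi$_2$.

Some restriction on the shape of the potential is necessary, however. Take instead wells of radius $\rho$ and depth $3/\rho^2$. Place them around each Fe site, at $(\pm\frac14,\pm\frac14,\pm\frac14)$ in the CsCl structure and at the six points of type $(\frac14,0,0)$ in fluorite. Each well binds an $s$ state, since $3>\pi^2/4$. These states have a combination of symmetry $A$, so $E(A)\to-\infty$ as $\rho\to0$. Functions of symmetry $B$ have zero mean in every well. The first nonzero Neumann eigenvalue of the ball is $4.33/\rho^2$, so $E(B)\ge0$. The order is then the opposite of (*i*) and (*ii*), which shows that these statements do not follow from the space group alone.

## V. Conclusions

We have shown that the opposite order of $\Gamma_{12}$ and $\Gamma_{25'}$ in the CsCl and CaF$_2$ structures, found in Ref. [1] for two self-consistent potentials, is an exact property of attractive muffin-tin crystals. The proof rests on two facts: the surface strength of an attractive atom decreases with angular momentum, and the two symmetries obey the purely geometric inequality (3). Unlike the canonical-band argument, it includes hybridization, all angular momenta, and finite interstitial kinetic energy.

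No chemical property of Fe or Si has been used. The result therefore applies equally to models of CoSi, CoSi$_2$, and NiSi$_2$ that meet the same conditions, and to each spin channel of a collinear ferromagnet. It does not cover nonspherical terms inside the spheres, larger radii, or an upper level below the interstitial potential. Nonspherical terms are the most important of these for a direct comparison with full-potential calculations.
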